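# Radiative-acceptance matching and tune mixtures for the B-factory comparison of PYTHIA 8 with BELLE and BABAR data

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive upper bounds on the scores of modified PYTHIA 8 predictions for the 20,803-bin BELLE/BABAR comparison of Ajaz and Alrebdi. Their refined tune has bin-weighted, equal-analysis and family-balanced scores of 73.42, 97.65 and 81.72. The BELLE 2013 cross sections in that comparison exclude radiative events, whereas the generator setup has no corresponding acceptance. With the published acceptance of 0.65 and no new fitted parameter, the three scores are at most 72.78, 80.5 and 71.0. These bounds allow any spectral shape, but they are conditional on one number: the weighted mean MC/data ratio for BELLE 2013 must be at least 1.27. We give evidence for this condition but could not evaluate it. Without any such condition, an event mixture of two existing tunes scores below Monash 2013 in all five analyses, which neither tune does alone. A second mixture reduces the largest excess over the best single-tune score to at most 9.3%, compared with 33.7% for the refined tune. No events were generated, and no new set of hadronization parameters is claimed.

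## 1. Introduction

Ajaz and Alrebdi [1] adjusted thirteen hadronization parameters of PYTHIA 8 [2] to five measurements near the $\Upsilon(4S)$ [3–7]. Their refined tune has lower combined scores than Monash 2013 [8] and the older Skands tune. We know of no lower scores on that bin set. Seidl has separately tuned PYTHIA 8.3 to BELLE fragmentation data [9]. We have no score for that tune on this basis and do not rank it.

Two features of the result in Ref. [1] motivate the present work. First, the BELLE 2013 pion and kaon spectra supply half of the equal-analysis score, although BABAR measures the same species at almost the same energy and is described far better. Second, the refined tune is worse than Monash in two of the five analyses.

The first feature has a likely origin that is well known in fragmentation-function fits. BELLE 2013 contains a cut on photon radiation, and those fits correct for it [10–12]. The second can be addressed by combining predictions, as in stacked regression and ensemble learning [13,14]. Neither idea is ours. The purpose of this paper is to turn them into explicit bounds for the score of Ref. [1], whose denominator changes with the prediction, and to establish which of its tune rankings survive.

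## 2. Experimental basis and generator configuration

### 2.1. Experimental data set

We keep the data, uncertainties and common bin mask of Ref. [1]. Table 1 lists the published results used below. The labels R, M and S denote the refined, Monash and Skands tunes.

**Table 1.** Published $\chi^2$ values for $10^6$ generated events per analysis [1]. Scores per bin are in parentheses.

| Analysis | Bins | R | M | S |
|---|---|---|---|---|
| BELLE 2013 | 156 | 38366.9 (245.94) | 45310.2 (290.45) | 43205.8 (276.96) |
| BELLE 2017 | 266 | 26092.8 (98.09) | 28240.4 (106.17) | 28441.0 (106.92) |
| BABAR 2013 | 270 | 8343.4 (30.90) | 6817.2 (25.25) | 6578.5 (24.36) |
| BELLE 2020 | 19530 | 1431205.7 (73.28) | 1545068.5 (79.11) | 1495701.7 (76.58) |
| BELLE 2025 | 581 | 23260.9 (40.04) | 22605.9 (38.91) | 17396.2 (29.94) |
| Total | 20803 | 1527269.7 (73.42) | 1648042.3 (79.22) | 1591323.1 (76.49) |

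BELLE 2013 reports absolute cross sections for events whose summed radiated photon energy is below 0.5% of $\sqrt s/2$. This requirement removes 35% of the events [3]. Soft radiation factorizes from hadronization, so the retained cross section is approximately a constant $c$ times the cross section without radiation. We take

$$c=0.65,$$

as in the NNFF1.0 fit [11]. Appendix A gives a QED cross-check. BELLE 2020 instead corrects its spectra to the case without initial-state radiation, and it supersedes the earlier single-hadron results [6].

### 2.2. Generator setup and comparison points

The samples of Ref. [1] were produced with lepton PDFs disabled, so the beams do not radiate. No acceptance factor is reported. Let $m_i$ be a simulated bin content and $v_i$ its Monte Carlo variance. We consider the three modifications in Table 2.

**Table 2.** Modified predictions. Each uses $10^6$ generated events per analysis.

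| Prediction | Applied to | Operation | Content | Variance |
|---|---|---|---|---|
| Veto | BELLE 2013 | Keep a fraction $c$ of the events, normalizing to all generated events | $cm_i$ | $cv_i$ |
| Weight | BELLE 2013 | Multiply each event weight by $c$ | $cm_i$ | $c^2v_i$ |
| Mixture | All analyses | Take a fraction $w$ of the events from S and the rest from R | $(1-w)m_i^R+wm_i^S$ | $(1-w)v_i^R+wv_i^S$ |

The last two columns define the histograms for which the bounds are proved. For the veto and the mixture, they are the averages over random selections from the existing samples. A new run would fluctuate statistically, as do the entries of Table 1. The mixture uses the same $w$ in every analysis and is therefore a single event model.

## 3. Sequential matching and mixing strategy

For a data value $d_i$ with uncertainty $\sigma_i$, the bin contribution used in Ref. [1] is

$$\chi_i^2=\frac{(m_i-d_i)^2}{\sigma_i^2+v_i}. \tag{1}$$

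The score $S_{\rm bin}$ averages Eq. (1) over all bins. The score $S_{\rm analysis}$ averages the five per-analysis means, and $S_{\rm family}$ averages the means of eight observable families. BELLE 2013 is one analysis and one family.

The first step is the acceptance. Until Eq. (8), all sums run over the 156 BELLE 2013 bins. With $W_i=(\sigma_i^2+v_i)^{-1}$, define

$$X=\sum_i W_i(m_i-d_i)^2,\qquad D=\sum_i W_id_i^2,\qquad \bar r=\frac1D\sum_i W_id_im_i .$$

Here $X$ is the published $\chi^2$, and $\bar r$ is the mean MC/data ratio with weights $W_id_i^2$. The mean and rms relative deviations of the generator from the acceptance-corrected data $d_i/c$ are $\delta$ and $e$, where

$$\delta=c\bar r-1,\qquad e^2=\frac1D\sum_iW_i(cm_i-d_i)^2 .$$

We square $c(m_i-d_i)=(cm_i-d_i)+(1-c)d_i$, multiply by $W_i$ and sum. Since $\sum_iW_id_i(cm_i-d_i)=D\delta$, this gives

$$c^2X=D\left[e^2+2(1-c)\delta+(1-c)^2\right]. \tag{2}$$

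Let $X_p$ be the $\chi^2$ after matching, with $p=1$ for the veto and $p=2$ for the weight. For $0<c<1$ we have $\sigma_i^2+c^pv_i\ge c^p(\sigma_i^2+v_i)$, so

$$X_p=\sum_i\frac{(cm_i-d_i)^2}{\sigma_i^2+c^pv_i}\le c^{-p}De^2 . \tag{3}$$

Eliminating $D$ between Eqs. (2) and (3) gives

$$\frac{X_p}{X}\le c^{2-p}Q,\qquad Q=\frac{e^2}{e^2+2(1-c)\delta+(1-c)^2}. \tag{4}$$

The denominator of $Q$ is positive by Eq. (2). If $\delta\ge-(1-c)/2$, then $Q\le1$ for every value of $e$. In terms of $\bar r$,

$$\bar r\ge\frac{1+c}{2c}\quad\Longrightarrow\quad X_1\le cX\quad\text{and}\quad X_2\le X . \tag{5}$$

For $c=0.65$, Eq. (5) requires

$$\textbf{Condition A:}\qquad \delta\ge-0.175,\quad\text{that is,}\quad \bar r\ge1.2692\ldots \tag{6}$$

The generator may thus lie up to 17.5% below the corrected data on average, or above them by any amount, with arbitrary errors in shape. The factors in Eq. (5) cannot be reduced under this condition alone. They are approached when Eq. (6) is an equality and $\sigma_i^2/v_i\to0$. In the opposite limit, $v_i/\sigma_i^2\to0$, both factors become $c^2$.

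Under condition A, $Q$ is non-decreasing in $e$ and non-increasing in $\delta$. Two stronger conditions therefore give

$$\begin{aligned}
\textbf{B:}\quad&\delta\ge-0.10,\ e\le0.25 &&\Longrightarrow\quad Q\le0.0625/0.115<0.5435,\\
\textbf{C:}\quad&\delta\ge-0.05,\ e\le0.15 &&\Longrightarrow\quad Q\le0.0225/0.110<0.2046 .
\end{aligned} \tag{7}$$

The other four analyses are unchanged. If $X_p\le\theta X$ for the refined tune, the published scores are lowered by at least $(1-\theta)X/20803$, $(1-\theta)X/(5\cdot156)$ and $(1-\theta)X/(8\cdot156)$. Hence, up to the rounding of the inputs,

$$\begin{aligned}
S_{\rm bin}&\le73.416-1.8443\,(1-\theta),\\
S_{\rm analysis}&\le97.651-49.188\,(1-\theta),\\
S_{\rm family}&\le81.725-30.743\,(1-\theta).
\end{aligned} \tag{8}$$

The second step is the mixture. In any one bin, let $a_t=m^t-d$ and $b_t=\sigma^2+v^t$ for $t=R,S$, and put $w_R=1-w$ and $w_S=w$. By Table 2, the mixture has residual $\sum_tw_ta_t$ and total variance $\sum_tw_tb_t$. The Cauchy–Schwarz inequality gives

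$$\Big(\sum_tw_ta_t\Big)^2\le\Big(\sum_tw_t\frac{a_t^2}{b_t}\Big)\Big(\sum_tw_tb_t\Big).$$

Dividing by the last factor and averaging over the bins of an analysis $\alpha$, we obtain

$$S_\alpha(w)\le(1-w)S_\alpha^R+wS_\alpha^S . \tag{9}$$

Equation (9) requires no assumption about the residuals. Appendix B extends it to the expected scores of new runs.

## 4. Results

### 4.1. Global comparison

Table 3 evaluates Eq. (8) with $\theta=c^{2-p}Q$. Under condition A, the veto lowers all three scores. The equal-analysis score falls by at least 17.2, compared with the gain of 5.3 that the refined tune achieved over Skands. The family-balanced score falls by at least 10.7, compared with 2.5. The bin-weighted score falls by at least 0.64, a smaller change because BELLE 2013 has few bins.

**Table 3.** Published scores and conditional upper bounds for the matched refined tune. Bounds are rounded upwards.

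| Prediction | BELLE 2013 | $S_{\rm bin}$ | $S_{\rm analysis}$ | $S_{\rm family}$ |
|---|---|---|---|---|
| Monash [1] | 290.45 | 79.22 | 107.98 | 89.95 |
| Skands [1] | 276.96 | 76.49 | 102.95 | 84.26 |
| Refined [1] | 245.94 | 73.42 | 97.65 | 81.72 |
| **Veto, condition A** | **≤ 159.9** | **≤ 72.78** | **≤ 80.5** | **≤ 71.0** |
| Veto, condition B | ≤ 86.9 | ≤ 72.23 | ≤ 65.9 | ≤ 61.9 |
| Veto, condition C | ≤ 32.7 | ≤ 71.82 | ≤ 55.1 | ≤ 55.1 |
| Weight, condition B | ≤ 133.7 | ≤ 72.58 | ≤ 75.2 | ≤ 67.7 |
| Weight, condition C | ≤ 50.4 | ≤ 71.95 | ≤ 58.6 | ≤ 57.3 |

For comparison, choosing the best published tune separately for each analysis gives only $S_{\rm bin}=73.05$ and $S_{\rm analysis}=94.32$.

The veto increases the relative Monte Carlo uncertainty, which accounts for part of its gain. The weight leaves that uncertainty unchanged. It cannot worsen the score under condition A, and it gives a substantial gain under B or C.

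### 4.2. Point-level comparison

The results in this subsection do not depend on conditions A–C. We insert Table 1 into Eq. (9) and compare with Monash. The BELLE 2013 and BELLE 2020 bounds lie below Monash for every $w$. The other three analyses require

$$\text{BELLE 2025: } w>\frac{655.0}{5864.7},\qquad \text{BABAR: } w>\frac{1526.2}{1764.9},\qquad \text{BELLE 2017: } w<\frac{2147.6}{2348.2}.$$

Every mixture with $0.865\le w\le0.914$ therefore scores below Monash in all five analyses. Table 4 shows $w=0.89$.

We also consider the largest relative excess over the best single tune,

$$E=\max_\alpha\frac{S_\alpha}{\min(S_\alpha^R,S_\alpha^M,S_\alpha^S)}-1 .$$

BELLE 2013 and BELLE 2025 give the largest terms, and Eq. (9) yields

$$E(w)\le\max\{0.1262\,w,\ 0.3372\,(1-w)\}.$$

The two terms cross near $w=0.73$, where $E\le9.3\%$.

**Table 4.** Per-analysis scores and unconditional bounds for two mixtures, without acceptance matching.

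| Analysis | R | M | S | $w=0.73$ | $w=0.89$ |
|---|---|---|---|---|---|
| BELLE 2013 | 245.94 | 290.45 | 276.96 | ≤ 268.59 | ≤ 273.55 |
| BELLE 2017 | 98.09 | 106.17 | 106.92 | ≤ 104.54 | ≤ 105.95 |
| BABAR 2013 | 30.90 | 25.25 | 24.36 | ≤ 26.13 | ≤ 25.09 |
| BELLE 2020 | 73.28 | 79.11 | 76.58 | ≤ 75.70 | ≤ 76.23 |
| BELLE 2025 | 40.04 | 38.91 | 29.94 | ≤ 32.67 | ≤ 31.06 |
| $E$ | 33.7% | 29.9% | 12.6% | **≤ 9.3%** | ≤ 11.3% |

The improvement does not rely on BELLE 2013. If that analysis is omitted, the best single tune has $E=9.0\%$, while $w=0.79$ gives $E\le7.2\%$. The mixtures improve uniformity only: their bounds on the three combined scores lie between the R and S values.

### 4.3. Stability of the tune ranking

Table 5 removes BELLE 2013 from the published scores. The last column is $(8S_{\rm family}-S_{\rm BELLE\,2013})/7$.

**Table 5.** Scores without BELLE 2013.

| Tune | Bin-weighted | Four analyses | Seven families |
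|---|---|---|---|
| Refined | **72.11** | 60.58 | 58.26 |
| Monash | 77.63 | 62.36 | 61.31 |
| Skands | 74.98 | **59.45** | **56.73** |

Skands now has the lowest score in both balanced comparisons. The refined tune's lead in those comparisons therefore comes entirely from the analysis that lacks the acceptance. Let $\Delta$ be the Skands score minus the refined-tune score for BELLE 2013, at present 31.02. After matching, the refined tune stays ahead of Skands in $S_{\rm analysis}$ only if $\Delta>4.5$, and in $S_{\rm family}$ only if $\Delta>10.7$.

Its bin-weighted lead does survive under condition A. Even a perfect description of BELLE 2013 would leave Skands at $(1591323.1-43205.8)/20803>74.41$ and Monash above 77.0. Both exceed 72.78.

## 5. Discussion

The main limitation is that condition A has not been verified. It needs one weighted sum over the histograms behind Fig. 1(a,b) of Ref. [1]. Their numerical contents are available only on request, and we did not have them. The condition also tests our reading of the setup, since an acceptance already applied inside the analysis routine would give $\bar r$ near unity. The following two estimates support the condition but do not prove it.

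First, define an effective relative uncertainty by $\epsilon^2=156/D$. A generator that reproduced the corrected spectra exactly would have $m_i=d_i/c$ and would score $[(1/c-1)/\epsilon]^2$. This equals the published 245.94 for $\epsilon=3.4\%$. BELLE quotes uncertainties below 5% up to $z\simeq0.65$, and 4% at $z\simeq0.6$ [3]. The missing acceptance thus has the right size to explain the score.

Second, if condition A failed, Eq. (2) would imply $De^2>c^2X$, and hence

$$e>0.65\sqrt{245.94}\;\epsilon\simeq10.2\,\epsilon .$$

For $\epsilon=3$–$4\%$, the generator would have to miss the corrected spectra by more than 30–40% rms. The same tune has an rms pull of $\sqrt{30.90}=5.6$ against BABAR. In Table II of Ref. [4], the pion and kaon uncertainties near 1 and 2 GeV are 1.3–2.5%, so such pulls correspond to deviations of about 7–14%. This argument falls short of a proof because the two experiments use different bins and weights.

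The gain in Table 3 comes from a more faithful comparison with the measurement, and the reference tunes should benefit from it as well. It also matters for future tuning. Without the acceptance, BELLE 2013 rewards a tune for producing too few fast pions and kaons.

The mixture bounds are exact for the histograms in Table 2. However, the margins over Monash in BELLE 2017 and BABAR at $w=0.89$ are only about 0.2. They are not established as statistically significant, and larger samples could move the allowed interval in $w$.

One further mismatch remains uncorrected. The BABAR beam energies listed in Ref. [1] give $\sqrt s=2\sqrt{3.5\times8.0}=10.583$ GeV rather than 10.54 GeV. This is above the $B\bar B$ threshold, as are the two BELLE runs at 10.58 GeV. The generator card enables $b$ quarks, although the measurements describe the $udsc$ continuum. We have no bound on the effect of removing these events.

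## 6. Conclusions

We have derived bounds for two modifications of the B-factory PYTHIA 8 comparison of Ref. [1]. If the weighted mean BELLE 2013 MC/data ratio is at least 1.27, applying the experimental radiative acceptance lowers the three scores from 73.42, 97.65 and 81.72 to at most 72.78, 80.5 and 71.0. The bin-weighted lead of the refined tune then survives. Its lead in the two balanced scores disappears when BELLE 2013 is omitted.

Independently of that condition, one mixture scores below Monash in every analysis. Another is within 9.3% of the best single tune in every analysis. We have not obtained an unconditional reduction of the three combined scores. That requires evaluating $\bar r$, which can be done with the existing samples.

## Data availability

All numerical inputs come from the cited publications. No simulation or numerical fit was performed.

## Appendix A. Size of the radiative acceptance

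For initial-state photons with total energy below $x\sqrt s/2$, the exponentiated soft-photon result is [15]

$$c_{\rm QED}\simeq x^{\beta}\left[1+\frac{3\beta}{4}+\frac{\alpha}{\pi}\left(\frac{\pi^2}{3}-\frac12\right)\right],\qquad \beta=\frac{2\alpha}{\pi}\left(\ln\frac{s}{m_e^2}-1\right),$$

where $\alpha$ is the fine-structure constant. At 10.52 GeV, $\beta=0.0876$. For $x=0.005$ this gives $c_{\rm QED}=0.629\times1.072=0.67$, close to the adopted value.

The fractions quoted in Ref. [3] rise towards unity at large $z$. They refer to the observed yield, whose high-$z$ tail is already depleted by radiation, and so do not contradict a constant $c$.

Reference [6] describes the earlier cut as 0.5% in centre-of-mass energy, corresponding to $x\simeq0.01$ and $c_{\rm QED}=0.72$. It also quotes a retained fraction of about 60%. Equation (5) holds for any $0<c<1$, and Table A.1 covers this range.

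**Table A.1.** Veto bounds for different acceptances.

| $c$ | Sufficient $\bar r$ | $S_{\rm bin}$ | $S_{\rm analysis}$ | $S_{\rm family}$ |
|---|---|---|---|---|
| 0.60 | 1.334 | ≤ 72.68 | ≤ 78.0 | ≤ 69.5 |
| 0.65 | 1.270 | ≤ 72.78 | ≤ 80.5 | ≤ 71.0 |
| 0.72 | 1.195 | ≤ 72.90 | ≤ 83.9 | ≤ 73.2 |

## Appendix B. Expected score of a new mixed sample

Suppose that a bin count $n$ is Poisson distributed with mean $\mu$, and that each entry has the same weight $u$ for both tunes. Equation (1) becomes

$$g(n)=\frac{(un-d)^2}{\sigma^2+u^2n}.$$

The Cauchy–Schwarz argument of Section 3 shows that $g$ is convex for $n\ge0$. Differentiating $G(\mu)=e^{-\mu}\sum_ng(n)\mu^n/n!$ twice gives

$$G''(\mu)=\big\langle g(n+2)-2g(n+1)+g(n)\big\rangle\ge0 .$$

A mixed run has $\mu=(1-w)\mu_R+w\mu_S$, so

$$G(\mu)\le(1-w)G(\mu_R)+wG(\mu_S).$$

Summing over bins gives Eq. (9) with each score replaced by its expectation value. Correlations between bins do not affect this sum.
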